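\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sqeps}{\sqrt{\eps}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the classical limit of Bohmian mechanics]{A short proof of the classical limit of Bohmian mechanics for Hagedorn wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81Q20, 46N50}
\keywords{Bohmian mechanics, Classical limit, Semiclassical wave packets, Equivariance}

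\begin{abstract}
D\"urr and R\"omer showed that the Bohmian trajectories of a Hagedorn wave packet follow a Newtonian trajectory to order $\sqeps$, uniformly on bounded time intervals and with high probability. We derive their theorem from equivariance, one commutator and Gronwall's inequality, without approximating the wave function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

In Bohmian mechanics a quantum particle has a path, so one can test the classical limit by comparing this path with a solution of Newton's equation \cite{ADGZ}. Closeness at each fixed time only asks that the wave function stay narrow. Closeness throughout a time interval asks for more, because brief excursions must be excluded as well.

Consider a particle in $\R^3$ and a potential that varies on a scale $1/\eps$ in microscopic units. In macroscopic units the wave function $\psi_t=\psi(\cdot,t)$ obeys
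\begin{equation}
\label{eq.schr}
i\eps\,\partial_t\psi=H\psi,\qquad H:=-\frac{\eps^2}{2}\Delta+V .
\end{equation}
The position $X(t)=X(x_0,t)$ solves
\begin{equation}
\label{eq.bohm}
\dot X(t)=v(X(t),t),\qquad X(0)=x_0,\qquad v:=\eps\Im\frac{\nabla\psi}{\psi},
\end{equation}
and $x_0$ is random with law $\PP(dx_0)=|\psi_0(x_0)|^2dx_0$. The path to be compared with $X$ is a solution of
\begin{equation}
\label{eq.newton}
\dot a(t)=\eta(t),\qquad \dot\eta(t)=-\nabla V(a(t)).
\end{equation}
D\"urr and R\"omer \cite{DR} took for $\psi_0$ one of Hagedorn's wave packets \cite{Hag}, centered at $(a(0),\eta(0))$. They proved that for $T,\gamma>0$ there is an $R<\infty$ with
\[
\PP\Big(\max_{t\in[0,T]}|X(t)-a(t)|\le R\sqeps\Big)>1-\gamma
\]
for small $\eps$. Their proof bounds the probability flux through a sphere moving with $a(t)$. It therefore needs pointwise semiclassical approximations of $\psi$ and $\nabla\psi$, which they obtain from the Gagliardo--Nirenberg inequality and a bootstrap for third order momentum estimates. Markowich, Paul and Sparber \cite{MPS} later treated general profiles by Young measures. They obtain local convergence in measure with respect to time and the rescaled initial position, which does not control the maximum over time. For WKB initial data see \cite{FKMS}.

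We give a proof modeled on the textbook estimate for the distance between two solutions of Newton's equation. The position error is at most its initial value plus the time integral of the velocity error. In mean square, the velocity error is at most the spread of the momentum operator about $\eta(t)$. This spread grows no faster than the force error $\nabla V(X)-\nabla V(a)$, which is bounded by a constant times the position error. Gronwall's inequality then applies.

The ingredients have precedents. Teufel and Tumulka \cite{TT} controlled whole Bohmian paths through their expected length in order to simplify the existence theory of \cite{BDGPZ}. Our proof of Lemma~\ref{lem.exist} is their argument, specialized to the present setting. Gronwall estimates for the quantum spread about a classical motion with Lipschitz force are due to Golse and Paul \cite{GP}. The version for a single classical trajectory, given by Cotler and Hern\'andez \cite[Proposition~1.4]{CH}, is closest to ours, and Lemma~\ref{lem.mom} is its momentum half. These two papers do not deal with Bohmian paths. Our contribution is to join the two ideas by applying Gronwall's inequality to the maximal deviation of the Bohmian path itself. This replaces the flux estimate, and it also makes a separate propagation estimate for the position operator unnecessary. None of these earlier results is assumed below.

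Section~\ref{sec.frame} fixes the setting and Section~\ref{sec.traj} states the theorem. Section~\ref{sec.vel} records a consequence for velocities. The proofs are in Section~\ref{sec.proof}.

\section{Mathematical setting}
\label{sec.frame}

We write $\|\cdot\|$ for the $L^2(\R^3)$ norm of scalar or vector valued functions, $\EE$ for expectation under $\PP$, and $p:=-i\eps\nabla$. The dependence of $H,\psi,v,X$ and $\PP$ on $\eps$ is suppressed.

\begin{defi}
The class $C^4_b$ consists of the real $V\in C^4(\R^3)$ such that $\partial^\alpha V$ is bounded for all $|\alpha|\le4$.
\end{defi}

The class $G_V$ of \cite{DR} is contained in $C^4_b$. For $V\in C^4_b$ we fix $\omega>0$ with
\begin{equation}
\label{eq.lip}
|\nabla V(x)-\nabla V(x')|\le\omega^2|x-x'|\qquad(x,x'\in\R^3).
\end{equation}
In particular, the solutions of \eqref{eq.newton} are global. We fix one of them, independent of $\eps$.

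\begin{defi}
Let $u$ be a Schwartz function, independent of $\eps$, with $\|u\|=1$. The wave packet with profile $u$ is
\begin{equation}
\label{eq.packet}
\psi_0(x)=\eps^{-3/4}\,e^{\frac i\eps\eta(0)\cdot(x-a(0))}\,u\Big(\frac{x-a(0)}{\sqeps}\Big).
\end{equation}
\end{defi}

Hagedorn's packets have this form. Let $A,B\in\C^{3\times3}$ satisfy $A^TB=B^TA$ and $A^*B+B^*A=2$, and let $k\in\N^3$. Substituting $y=(x-a(0))/\sqeps$ in the Gaussian ground state and in the raising operators $(2\eps)^{-1/2}[B^*(x-a(0))-iA^*(p-\eta(0))]$ shows that the packet $\varphi_k(A,B,\eps,a(0),\eta(0),\cdot)$ of \cite{Hag,DR} has the profile
\[
u(y)=\frac{\pi^{-3/4}(\det A)^{-1/2}}{\sqrt{2^{|k|}k!}}\,
\big(B^*y-A^*\nabla_y\big)^k\,e^{-\frac12 y\cdot BA^{-1}y}.
\]
It is a Schwartz function because $\Re(y\cdot BA^{-1}y)=|A^{-1}y|^2$, and it has norm one \cite{Hag}. We use no other property of these packets.

Finally we note the regularity of $\psi_t=U(t)\psi_0$, where $U(t):=e^{-itH/\eps}$ and $\psi_0$ is a Schwartz function. Since $V$ is bounded, $H$ is self-adjoint on the Sobolev space $W^{2,2}$. Multiplication by $V$ is bounded on $W^{m,2}$ for $m\le4$. So the identity $\eps^2\Delta f=2(V-H)f$ gives inductively $\mathcal D(H^n)=W^{2n,2}$ for $n\le3$, with equivalent norms. By the spectral theorem,
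\begin{equation}
\label{eq.reg}
(t\mapsto\psi_t)\in C^j(\R;W^{6-2j,2}),\qquad j=0,1,2.
\end{equation}
The embedding $W^{m+2,2}(\R^3)\subset C^m_b(\R^3)$ then yields $\psi\in C^2(\R^3\times\R)$. This regularity only serves to justify computations at fixed $\eps$.

\section{Bohmian trajectories of semiclassical wave packets}
\label{sec.traj}

\begin{thm}
Let $V\in C^4_b$ and let $\psi_0$ be given by \eqref{eq.packet}, for example any Hagedorn packet $\varphi_k$. Put $K:=\|yu\|+\omega^{-1}\|\nabla u\|$. Then the following holds for every $\eps>0$.
\begin{enumerate}
\item[(i)] For $\PP$-almost every $x_0$, the solution of \eqref{eq.bohm} exists for all $t\in\R$.
\item[(ii)] For all $T>0$, $\gamma>0$ and $R>Ke^{\omega T}/\sqrt\gamma$,
\begin{equation}
\label{eq.main}
\PP\Big(\max_{t\in[0,T]}|X(t)-a(t)|\le R\sqeps\Big)>1-\gamma .
\end{equation}
More precisely, for all $t\ge0$,
\begin{equation}
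\label{eq.meansquare}
\EE\max_{s\in[0,t]}|X(s)-a(s)|^2\le K^2e^{2\omega t}\eps,
\qquad
\EE|\dot X(t)-\eta(t)|^2\le\omega^2K^2e^{2\omega t}\eps .
\end{equation}
\end{enumerate}
\end{thm}

This contains the theorem of \cite{DR}, with an explicit $R$ and no smallness condition on $\eps$. The proof uses two lemmas. Both hold for $V\in C^4_b$, any $\eps>0$ and any normalized Schwartz function $\psi_0$. The first is the known statement of global existence and equivariance \cite{BDGPZ,TT}, which we prove for completeness.

\begin{lem}
\label{lem.exist}
Almost surely $X(t)$ exists for all $t\in\R$, and for each $t$ the law of $X(t)$ is $|\psi_t(x)|^2dx$.
\end{lem}

The second is the quantum counterpart of the statement that force changes momentum.

\begin{lem}
\label{lem.mom}
The function $w_t:=(p-\eta(t))\psi_t$ satisfies, for $t\ge0$,
\[
\|w_t\|\le\|w_0\|+\int_0^t\big\|\big(\nabla V-\nabla V(a(s))\big)\psi_s\big\|\,ds .
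\]
\end{lem}

\begin{rem}
Since the constants are explicit, $T$ may grow as $\eps\to0$. For $T=c\log(1/\eps)$ with $0<c<1/(2\omega)$, the maximal deviation on $[0,T]$ has root mean square at most $K\eps^{1/2-c\omega}$, which tends to zero.
\end{rem}

\section{What follows for velocities?}
\label{sec.vel}

The second bound in \eqref{eq.meansquare} is not affected by nodes of $\psi$. Integrating it gives
\[
\EE\int_0^T|\dot X(t)-\eta(t)|^2dt\le\tfrac12\,\omega K^2e^{2\omega T}\eps .
\]
By Markov's inequality the integral exceeds $\omega K^2e^{2\omega T}\eps/\gamma$ with probability at most $\gamma/2$. The Cauchy--Schwarz inequality now gives the following.

\begin{cor}
Under the assumptions of the theorem, let $T,\gamma,\eps>0$. With probability greater than $1-\gamma$, all intervals $I\subset[0,T]$ of positive length satisfy
\[
\frac1{|I|}\int_I|\dot X(t)-\eta(t)|\,dt\le Ke^{\omega T}\sqrt{\frac{\omega\eps}{\gamma|I|}} .
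\]
\end{cor}

The bound for time averaged velocities in \cite[Corollary~2]{DR} is of order $\sqeps/|I|$. We make no claim about the maximum over $t$ of the velocity error. For the Gaussian $k=0$, that maximum is estimated in \cite[Corollary~1]{DR} by means of the pointwise approximations that we bypass.

\section{Proof}
\label{sec.proof}

\subsection{Proof of the theorem}

Part (i) is contained in Lemma~\ref{lem.exist}. For part (ii) set
\[
Q(t):=\Big(\EE\max_{s\in[0,t]}|X(s)-a(s)|^2\Big)^{1/2},\qquad M(t):=\|w_t\| .
\]
The function $M$ is continuous by \eqref{eq.reg}. Inserting \eqref{eq.packet} gives
\begin{equation}
\label{eq.initial}
Q(0)=\sqeps\,\|yu\|,\qquad M(0)=\sqeps\,\|\nabla u\| .
\end{equation}

\emph{Momentum controls position.} Wherever $\psi_t\neq0$ we have $v(\cdot,t)-\eta(t)=\Re(w_t/\psi_t)$. Hence, by equivariance,
\begin{equation}
\label{eq.velocity}
\EE|\dot X(t)-\eta(t)|^2=\int_{\{\psi_t\ne0\}}\Big|\Re\frac{w_t}{\psi_t}\Big|^2|\psi_t|^2\,dx\le M(t)^2 .
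\end{equation}
Along almost every trajectory,
\[
\max_{s\in[0,t]}|X(s)-a(s)|\le|x_0-a(0)|+\int_0^t|\dot X(s)-\eta(s)|\,ds .
\]
Take the $L^2(\PP)$ norm and use Minkowski's inequality and \eqref{eq.velocity}:
\begin{equation}
\label{eq.Q}
Q(t)\le Q(0)+\int_0^tM(s)\,ds .
\end{equation}
In particular, the nondecreasing function $Q$ is finite.

\emph{Position controls momentum.} By equivariance and \eqref{eq.lip},
\[
\big\|\big(\nabla V-\nabla V(a(s))\big)\psi_s\big\|^2
=\EE\big|\nabla V(X(s))-\nabla V(a(s))\big|^2\le\omega^4Q(s)^2 .
\]
So Lemma~\ref{lem.mom} gives
\begin{equation}
\label{eq.M}
M(t)\le M(0)+\omega^2\int_0^tQ(s)\,ds .
\end{equation}

\emph{Conclusion.} By \eqref{eq.initial}, \eqref{eq.Q} and \eqref{eq.M}, the locally bounded function $Z:=Q+M/\omega$ satisfies $Z(t)\le K\sqeps+\omega\int_0^tZ(s)\,ds$. Gronwall's inequality yields
\[
Q(t)+\omega^{-1}M(t)\le Ke^{\omega t}\sqeps .
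\]
Together with \eqref{eq.velocity} this proves \eqref{eq.meansquare}. By Chebyshev's inequality, the event in \eqref{eq.main} fails with probability at most $Q(T)^2/(R^2\eps)\le K^2e^{2\omega T}/R^2<\gamma$. \qed

\subsection{Proof of Lemma~\ref{lem.exist}}

It suffices to treat $t\ge0$, since $\overline{\psi(x,-t)}$ also solves \eqref{eq.schr} and guides the time reversed trajectories. Put $\rho:=|\psi|^2$. On the open set $\Omega:=\{(x,t):\psi(x,t)\ne0\}$ the field $v$ is $C^1$, and \eqref{eq.schr} implies $\partial_t\rho+\dv(\rho v)=0$. Almost surely $\psi_0(x_0)\neq0$, and then \eqref{eq.bohm} has a unique maximal solution in $\Omega$, defined on an interval $[0,\tau(x_0))$.

The map $X(\cdot,t)$ is $C^1$ and injective on the open set $\{\tau>t\}$. Its Jacobian determinant $J>0$ satisfies $\dot J=J\dv v$ along trajectories, while $\frac d{dt}\rho(X(t),t)=-\rho\dv v$. Thus $\rho(X(t),t)J=\rho(x_0,0)$. Changing variables and enlarging the domain of integration, we get for every Borel function $f\ge0$
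\begin{equation}
\label{eq.partial}
\EE\big[\mathbf 1_{\{\tau>t\}}f(X(t))\big]\le\int_{\{\psi_t\ne0\}}f\,|\psi_t|^2\,dx .
\end{equation}

Fix $T>0$ and define
\[
\ell:=\int_0^{\min(\tau,T)}g(X(t),t)\,dt,\qquad
g:=|v|+\frac{|\partial_t\psi+v\cdot\nabla\psi|}{|\psi|} .
\]
The number $\ell$ bounds the total variation of both $X(t)$ and $\log|\psi(X(t),t)|$ on $[0,\min(\tau,T))$. If $\ell<\infty$, the curve $(X(t),t)$ therefore stays in a compact subset of $\Omega$ on this interval, and maximality forces $\tau>T$.

From $|v|\le\eps|\nabla\psi|/|\psi|$ we get $g\rho\le\eps|\psi||\nabla\psi|+|\psi||\partial_t\psi|+\eps|\nabla\psi|^2$. By Tonelli's theorem, \eqref{eq.partial} and \eqref{eq.reg},
\[
\EE\,\ell\le\int_0^T\big(\eps\|\nabla\psi_t\|+\|\partial_t\psi_t\|+\eps\|\nabla\psi_t\|^2\big)\,dt<\infty .
\]
So $\tau>T$ almost surely. Letting $T$ run through the positive integers gives $\tau=\infty$ almost surely. Now \eqref{eq.partial} says that the law of $X(t)$ is dominated by $|\psi_t|^2dx$. Both are probability measures, so they coincide. \qed

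\subsection{Proof of Lemma~\ref{lem.mom}}

By \eqref{eq.reg}, the components of $w_t$ lie in $\mathcal D(H)$ and are $C^1$ functions of $t$ with values in $L^2$. Using $[p,H]=-i\eps\nabla V$ and \eqref{eq.newton}, we find
\[
\partial_tw_t=-\frac i\eps\,(p-\eta(t))H\psi_t-\dot\eta(t)\psi_t
=-\frac i\eps Hw_t-\big(\nabla V-\nabla V(a(t))\big)\psi_t .
\]
Hence $\frac d{dt}\big[U(-t)w_t\big]=-U(-t)\big(\nabla V-\nabla V(a(t))\big)\psi_t$. Integrate from $0$ to $t$ and use that $U$ is unitary. \qed

\end{document}
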